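# The End of Topological Inflation in Brans-Dicke Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of spherical global monopoles by Sakai, Yokoyama and Maeda indicate that topological inflation has finite duration in Brans-Dicke gravity. We prove this for the full nonlinear equations, without symmetry, for global monopoles, global strings and domain walls. The theorem holds for every $\omega>1/2$ and for nondegenerate defects whose initial ratio $\eta/m_{\rm Pl}$ is sufficiently large. The data need not be close to a homogeneous solution. The width of the core follows an explicit law. It grows by a factor of order $(\eta/m_{\rm Pl})^{\omega+1/2}$ and returns to the order of its flat-space value after a time logarithmic in $\eta/m_{\rm Pl}$. The turnaround occurs at an $\omega$-dependent value of $\eta/m_{\rm Pl}$, above the critical value of Einstein gravity. We also find the profile of the contracting defect, and we show that a degenerate monopole can inflate forever.

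## I. INTRODUCTION

The gravity of a global defect becomes strong when the vacuum expectation value $\eta$ of the Higgs field approaches the Planck mass [1]. Guendelman and Rabinowitz, Linde, and Vilenkin argued that the core then inflates [2]. In Einstein gravity, simulations put the threshold near $0.33\,m_{\rm Pl}$ [3]. For a test defect in de Sitter space, Basu and Vilenkin found the threshold $H=m/2$, where $-m^2$ is the curvature of the potential at its maximum [4].

Sakai, Yokoyama and Maeda (SYM) [5] noticed that in Brans-Dicke (BD) theory the Planck mass grows inside the core. They conjectured that every defect therefore shrinks in the end, and they observed this numerically for spherical monopoles. Marunović and Prokopec [6] later argued that a monopole returns to its flat-space size in a related scalar-tensor model. They linearized the Higgs equation, dropped gradients, and expressed the core size through modified Bessel functions. Test walls in power-law backgrounds were studied in [7].

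Each of these treatments imposes a symmetry or prescribes the metric. The stability theorems for power-law inflation [8] do not fill the gap, because the Higgs field is unstable and its initial gradient energy is comparable to its potential energy. We know of no earlier proof that a self-gravitating defect inflates and then shrinks.

Here we give such a proof. Its main step is to justify the separate-universe approximation [9], together with its first spatial derivatives, through both the expansion and the contraction.

In §II we state and prove the theorem. In §III we extract the size and lifetime of a defect and give examples. The energy estimate is in the Appendix. We set $c=\hbar=1$.

## II. DYNAMICS OF AN INFLATING DEFECT

### A. Model and main result

We study the action of [5] with an $N$-component Higgs field,

$$
S=\int d^4x\sqrt{-g}\left[\frac{\Phi\mathcal R}{16\pi}-\frac{\omega(\nabla\Phi)^2}{16\pi\Phi}-\frac12(\nabla\Psi^I)^2-\frac\lambda4(|\Psi|^2-\eta^2)^2\right].
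$$

The cases $N=1,2,3$ give walls, strings and monopoles. The Planck mass is $m_{\rm Pl}=\sqrt\Phi$. We take the flat-space width $m^{-1}=(\sqrt\lambda\,\eta)^{-1}$ as the unit of length and put

$$
\psi=\frac\Psi\eta,\qquad F=e^\phi=\frac{\Phi}{8\pi\eta^2},\qquad V=\tfrac14(|\psi|^2-1)^2,
$$

$$
p=\omega+\tfrac12,\qquad b=2p+2,\qquad n=3p+1 .
$$

The field equations become

$$
\begin{aligned}
&\Box\psi=(|\psi|^2-1)\psi,\qquad \Box F=-\frac{(\nabla\psi)^2+4V}{b},\\
&\mathcal R_{\mu\nu}=\frac1F\left[\nabla_\mu\psi\cdot\nabla_\nu\psi+\frac{4pV-(\nabla\psi)^2}{2b}g_{\mu\nu}\right]+\nabla_\mu\nabla_\nu\phi+(\omega+1)\nabla_\mu\phi\nabla_\nu\phi .
\end{aligned}\tag{2.1}
$$

We first describe what to expect. For $\psi=0$, these equations admit extended inflation [10],

$$
a=(t/\tau)^p,\qquad F=\frac{t^2}{2bn}. \tag{2.2}
$$

The expansion accelerates exactly when $\omega>1/2$, which we assume from now on.

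On this background, a small test field linear in the comoving coordinates has an amplitude obeying $\ddot f+3p\dot f/t=f$. As in [2,6], one expects a width proportional to $a/f$. We therefore define

$$
f(t)=\Gamma(\beta+1)\left(\frac2t\right)^{\beta}I_\beta(t),\qquad \beta=\frac{3p-1}{2},\qquad R(t)=\frac{a(t)}{f(t)} . \tag{2.3}
$$

The growth rate $\mu=\dot f/f$ satisfies

$$
\dot\mu=1-\mu^2-3p\mu/t, \tag{2.4}
$$

with $\mu\sim t/n$ at $0$ and $\mu\to1$ at infinity. At a zero of $\dot\mu$ we would have $\ddot\mu=3p\mu/t^2>0$, so $\dot\mu$ stays positive. Thus $R$ has a single maximum, at the time $t_*$ when $\mu=p/t$. Below, $a$, $f$ and $R$ always denote these explicit functions.

For the actual spacetime we use Gaussian coordinates,

$$
ds^2=-dt^2+h_{ij}dx^idx^j,\qquad k_{ij}=\tfrac12\dot h_{ij},\qquad K={\rm tr}\,k,\qquad q=\dot\phi,\qquad \Pi=\dot\psi .
$$

The small parameter $\tau$ measures the initial value of $m_{\rm Pl}/\eta$, and the initial slice is labelled $t=\tau$.

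**Definition.** Consider a family of smooth solutions of the constraints, labelled by $\tau\to0$. Suppose each has a compact connected component $\Omega$ of $\{|\psi|\le\theta_0\}$, where $0<\theta_0\le1/2$ is fixed. The family is *admissible* if each point of $\Omega$ is the center of a coordinate ball of fixed radius on which the following hold, uniformly in the point and in $\tau$.

- **(A1)** $h_{ij}$, $h^{ij}$, $\psi$, $\ln(F/\tau^2)$, $\tau k_{ij}$ and $\tau q$ are bounded, as are their derivatives of each order.
- **(A2)** The $N$ singular values of $\partial_i\psi^I$ are bounded below by a positive constant.
- **(A3)** $K+q/2>0$.

The bounds need not be small. The initial shear and gradient energy may dominate the potential energy, and $\Phi$ may be decreasing. By (2.11) below, $K+q/2$ cannot vanish on $\Omega$ for small $\tau$, so (A3) only selects the direction of time. The momentum constraint gives $\Pi\cdot\partial_i\psi=O(\tau)$. By (A2), $\Pi$ and its spatial derivatives are then initially $O(\tau)$.

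The local width of a defect is $G^{-1/2}$, where $G^{IJ}=h^{ij}\partial_i\psi^I\partial_j\psi^J$. We write $B_r$ for the closed ball of radius $r$ in $\mathbb R^N$.

**Theorem.** *Fix $\omega>1/2$ and an admissible family. There is a constant $C$ such that, for every sufficiently small $\theta>0$, there are $R_f$, $t_1$ and $\tau_1$ with the following property. Let $\tau<\tau_1$, and define $T>t_*$ by $R(T)=R_f$. Then the maximal development contains compact cores $\mathcal C_t$ in the slices $\tau\le t\le T$, starting from $\mathcal C_\tau=\Omega\cap\{|\psi|\le\theta\}$, such that:*

*(i) The map $(t,x)\mapsto(t,\psi)$ is a trivial fibration of $\bigcup_t\mathcal C_t$ over $[\tau,T]\times B_\theta$. In particular, $|\psi|=\theta$ on the boundary of $\mathcal C_t$, and the core keeps its topology.*

*(ii) There is a time-independent matrix $Q(x)$ such that on $\mathcal C_t$*

$$
\left|R(t)^2G-Q\right|+\left|\frac{2bnF}{t^2}-1\right|\le C\left(\theta+\sqrt{\tau/t}\right). \tag{2.5}
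$$

*The eigenvalues of $Q$ and of $R^2G$ lie in $[C^{-1},C]$.*

*(iii) Let $t_1\le t\le T$ and $t'=t-\ln(2/\theta)$. Label the normal geodesics through $\mathcal C_{t'}$ by $y=2\psi(t',x)/\theta$, which ranges over $B_2$. On these geodesics, at time $t$,*

$$
\left|\psi-\frac{y}{1+|y|^2/8}\right|\le C\theta^2,\qquad \left|R(t)^2h^{ij}\partial_iy^I\partial_jy^J-Q^{IJ}\right|\le C\theta . \tag{2.6}
$$

By (i) and (ii), the distance from the zero set of $\psi$ to the edge of the core is comparable to $\theta R(t)$ throughout. The final value $R_f$ does not depend on $\tau$. By (iii), the field reaches $|\Psi|=\eta$ within a distance of order $R(t)$ during the contraction.

The rest of this section proves the theorem.

### B. Equations along a geodesic

Introduce the weights

$$
\nu=1+\frac1t,\qquad \rho=(a\nu f)^{-1/2},\qquad \epsilon=\rho f=\frac1{a\nu\rho}=(\nu R)^{-1/2}.
$$

The length $a\rho$ is the geometric mean of the dynamical time $1/\nu$ and the width $R$. With positive constants depending only on $\omega$,

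$$
c\le\mu\nu\le C,\qquad -\frac{\dot\rho}{\rho}\ge\frac12\left(\frac{p-1}{t}+\mu\right)\ge c\nu,\qquad |\dot\epsilon|\le C\nu\epsilon .
$$

Moreover, $\dot\epsilon\le-c\nu\epsilon$ for small $t$, and $\dot\epsilon\ge c\epsilon$ for large $t$. Hence

$$
\sup_{[\tau,T]}\epsilon+\int_\tau^T\bigl[1+\min(t,T-t)\bigr]\nu\epsilon\,dt\le C\epsilon_*,\qquad \epsilon_*\equiv\epsilon(\tau)+\epsilon(T). \tag{2.7}
$$

Since $\epsilon_*$ is comparable to $\tau^{1/2}+R_f^{-1/2}$, we can make it as small as we wish.

Fix $x_0\in\Omega$ with $|\psi(\tau,x_0)|<2\theta$. We work in the *funnel* $|x-x_0|\le\rho(t)$. Let $t_e$ be the first time at which $|\psi(t,x_0)|=2\theta$, or $T$ if that comes earlier.

Let $e_A=a^{-1}E^i_A\partial_i$ be an orthonormal spatial frame. It is obtained initially by the Gram-Schmidt process and is parallel along $\partial_t$. Put $\psi_A=e_A\psi$ and $P=\sum_A|\psi_A|^2$. The basic variables are

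$$
v=(E,\ k_{AB}/\nu,\ q/\nu,\ \phi-2\ln t,\ \psi,\ \Pi,\ \psi_A).
$$

The Appendix enlarges $v$ to a vector $u$ that obeys a symmetric hyperbolic system.

A *gradient term*, written $\mathcal G$, is an expression linear in $(a\nu)^{-1}\partial_iu$. Its coefficients are polynomials in $u$, with coefficients that are bounded functions of $t$. The Appendix shows that

$$
u=\mathcal U(t,v)+\mathcal G ,
$$

where $\mathcal U$ and $\partial_v\mathcal U$ are bounded uniformly in $t$ when $v$ and $E^{-1}$ are bounded. It also proves the following lemma. Here and below, $\partial$ is a spatial coordinate derivative.

**Lemma 1.** *Fix $M$, and let $\epsilon_*$ be small enough depending on $M$. Suppose that a smooth solution on the funnel, up to some time not exceeding $T$, satisfies*

$$
|u|\le M,\qquad |\partial u|\le Mf . \tag{2.8}
$$

*Then it extends smoothly to a longer funnel, and each gradient term in the equations satisfies*

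$$
|\mathcal G|\le C_M\epsilon^2,\qquad |\partial\mathcal G|\le C_M\epsilon f . \tag{2.9}
$$

It is therefore enough to bound $|v|$, $|E^{-1}|$ and $|\partial v|/f$ independently of $M$, assuming (2.8). For large $M$ this improves (2.8), and the solution then exists up to $t_e$ by continuity.

The parameters are chosen in the order $\delta_1,\delta,\Lambda,M,\theta,\epsilon_*$; the first three appear below. Constants $C$ do not depend on $M$, $\theta$ or $\tau$. The symbol $o(1)$ refers to $\epsilon_*\to0$ with the other parameters fixed. We take $M\theta\le1$ and $M\epsilon\le\theta$, so $|\psi|\le3\theta$ on the funnel.

We now use $\mathcal R_{AB}={}^{(3)}\mathcal R_{AB}+\dot k_{AB}+Kk_{AB}$ and $\nabla_A\nabla_B\phi=D_AD_B\phi-qk_{AB}$. Equations (2.1) give the exact relations

$$
\begin{aligned}
\dot k_{AB}+(K+q)k_{AB}&=\frac1F\left[\psi_A\cdot\psi_B+\frac{4pV+|\Pi|^2-P}{2b}\delta_{AB}\right]+\nu^2\mathcal G,\\
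\dot q+(K+q)q&=\frac{4V+P-|\Pi|^2}{bF}+\nu^2\mathcal G,\\
\dot\Pi+K\Pi&=(1-|\psi|^2)\psi+\nu\mathcal G,\\
\dot\psi_A+k_{AB}\psi_B&=\nu\mathcal G,\qquad \dot E_A=\frac ptE_A-k_{AB}E_B,\\
(K+q)^2-|k|^2-(\omega+1)q^2&=\frac{2V+P+|\Pi|^2}{F}+\nu^2\mathcal G .
\end{aligned}\tag{2.10}
$$

The last line is the Hamiltonian constraint. We measure the departure from extended inflation by $\xi=(\kappa,\chi,w,\psi_A)$, where

$$
\kappa_{AB}=tk_{AB}-p\,\delta_{AB},\qquad \chi=tq-2,\qquad w=\ln\frac{2t^2V}{bnF}.
$$

### C. Onset of extended inflation

The *frozen system* is (2.10) with $\mathcal G=0$, $\Pi=0$ and $\psi$ constant, and with the $\Pi$ equation omitted. The next lemma is a no-hair argument in the manner of Wald and of Kitada and Maeda [11]. It includes the Higgs gradient, which also sources the BD field.

**Lemma 2.** *Every solution of the frozen system with $V>0$ and $K+q/2\ge0$ at $t=1$ exists for all $t\ge1$, and $\xi\to0$. The convergence is uniform on compact sets of data.*

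*Proof.* The difference $\mathcal D$ of the two sides of the constraint obeys $\dot{\mathcal D}=-2(K+q)\mathcal D$, so the constraint is preserved. Define

$$
z^2=\frac{bnF}{2V},\qquad Y=\dot z=\frac{zq}2,\qquad X_{AB}=zk_{AB}-pY\delta_{AB},
$$

$$
L=z\left(K+\frac q2\right)={\rm tr}X+nY .
$$

With $X^\circ$ the trace-free part of $X$, the constraint reads

$$
L^2-n^2=\frac{n^2P}{2V}+\frac nb|X^\circ|^2+\frac4{3b}({\rm tr}X)^2 . \tag{2.11}
$$

Hence $L\ge n$. The evolution equations give

$$
z\dot L=n^2-L^2+n(n-p)\frac{P}{2V}\le-\frac pn(L^2-n^2).
$$

So $L$ decreases to $n$ exponentially in the time $\int dt/z$. By (2.11), $P$, $X$ and $Y$ are bounded, and the solution is global in that time. Also $P\to0$, $X\to0$ and $Y\to1$. It follows that $t\to\infty$ and $z/t\to1$, all uniformly. This is the statement $\xi\to0$. ∎

Now consider $\tau\le t\le t_0\equiv\Lambda\tau$. The third line of (2.10) gives $\Pi=o(1)$. In the variables $t/\tau$, $\tau k$, $\tau q$ and $F/\tau^2$, the other lines differ from the frozen system by $o(1)$. By (A1) and (A3), their initial values lie within $o(1)$ of a fixed compact set of data covered by Lemma 2.

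Given $\delta>0$, continuous dependence therefore lets us fix $\Lambda$ so that $|\xi(t_0)|\le\delta$, with $|v|+|E^{-1}|\le C$ on the interval. The spatially differentiated equations are linear in $\partial v$, with bounded coefficients and $o(1)$ errors. Hence $|\partial v|\le C$. Both $\psi$ and $\partial\psi$ change by $o(1)$, because $t_0=o(1)$.

If $t_e\le t_0$, these are the required bounds.

### D. Evolution in the core

For $t_0\le t\le t_e$, we write (2.10) along each line $x={\rm const}$ as

$$
\dot\xi=\frac{\mathsf A\xi+\mathsf N(\xi,\psi)}{t}+\mathsf g . \tag{2.12}
$$

The linear part is

$$
\mathsf A\xi=\Bigl(-n\kappa+p(nw-{\rm tr}\,\kappa-\chi)\mathbb 1,\ \ -n\chi+2(nw-{\rm tr}\,\kappa-\chi),\ \ -\chi,\ \ -p\psi_A\Bigr).
$$

The term $\mathsf N$ collects the parts of order two or higher in $\xi$. The forcing $\mathsf g$ consists of multiples of $e^w|\Pi|^2/(tV)$, of $\dot V/V$, and of $(1+t)\nu\mathcal G$. When $|w|,|\psi_A|,|\Pi|\le1$,

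$$
|\mathsf N|\le C|\xi|^2,\qquad |\partial_\xi\mathsf N|+|\partial_\psi\mathsf N|\le C|\xi|,\qquad |\mathsf g|\le C\nu|\Pi|+C_M(1+t)\nu\epsilon^2 .
$$

These bounds do not need $\kappa$ and $\chi$ to be small, since $\mathsf N$ is quadratic in them.

The combination $\kappa-\frac p2\chi\mathbb 1$ has eigenvalue $-n$. Where it vanishes, the $(\chi,w)$ block has eigenvalues $-1$ and $-2n$. The remaining eigenvalue is $-p$. We can therefore use an inner product in which $\langle\xi,\mathsf A\xi\rangle\le-\frac12|\xi|^2$.

In this subsection, integrals without limits run from $t_0$ to the current time. We assume provisionally that

$$
|\xi|\le\delta_1(1+t),\qquad \int\frac{|\xi|}{t}\,dt\le1,\qquad |w|,|\psi_A|\le1 . \tag{2.13}
$$

Here $\delta_1$ depends only on $\omega$, and is so small that $K+\mu\ge1/t+c\nu$. In Steps 1 and 2, $C$ depends only on $\omega$.

*Step 1: the Higgs field.* By (2.4), the quantity $\sigma=\Pi-\mu\psi$ satisfies

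$$
\dot\sigma+(K+\mu)\sigma=-\frac{{\rm tr}\,\kappa}{t}\mu\psi-|\psi|^2\psi+\nu\mathcal G,\qquad \sigma(t_0)=o(1). \tag{2.14}
$$

Using (2.7), (2.9) and (2.13), we obtain

$$
\sup|\sigma|+\int\nu|\sigma|\,dt\le C\theta+C\theta^2\int|\psi|\,dt .
$$

On the other hand, $\frac{d}{dt}|\psi|\ge\mu|\psi|-|\sigma|$ and $|\psi|\le3\theta$. Since $\mu\ge c$ for $t\ge1$, this gives $\int|\psi|\,dt\le C\theta+C\int|\sigma|\,dt$. For small $\theta$ the two inequalities combine to

$$
\sup|\Pi|+\int\bigl(|\psi|+\nu|\Pi|\bigr)dt\le C\theta . \tag{2.15}
$$

*Step 2: the geometry.* Gronwall's inequality applied to (2.12) gives

$$
|\xi(t)|\le C\delta\sqrt{t_0/t}+\xi_1(t),\qquad \xi_1(t)=C\int_{t_0}^t\sqrt{s/t}\;|\mathsf g(s)|\,ds . \tag{2.16}
$$

The kernel satisfies

$$
\int_s^t\sqrt{s/s'}\,\frac{ds'}{s'}\le2\min\left(1,\frac{t-s}{s}\right)\le\frac{2\,[1+\min(s,t-s)]}{1+s}. \tag{2.17}
$$

Hence (2.7) and (2.15) imply

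$$
\xi_1\le C\theta+(1+t)\,o(1),\qquad \int\frac{\xi_1}{t}\,dt\le C\theta,\qquad \int\frac{|\xi|}{1+t}\,dt\le C\theta . \tag{2.18}
$$

The last bound uses $t_0=o(1)$. Integrating $\dot w=-\chi/t+\dot V/V$ and the equation for $\psi_A$ gives $|w|+|\psi_A|\le C(\delta+\theta)$.

For small $\delta$ and $\theta$, every inequality in (2.13) is strictly improved. So (2.13) holds as long as (2.8) does.

*Step 3: the Higgs gradient.* Differentiating (2.14) gives

$$
\partial\dot\sigma+(K+\mu)\partial\sigma=-(\partial K)\Pi-\frac{{\rm tr}\,\kappa}{t}\mu\,\partial\psi-\partial(|\psi|^2\psi)+\nu\,\partial\mathcal G . \tag{2.19}
$$

Since $-\dot\nu/\nu\le1/t$, any solution of $\dot Z+(K+\mu)Z=J$ obeys

$$
\frac{d}{dt}\frac{|Z|}{\nu\varpi}\le-c\frac{|Z|}{\varpi}+\frac{|J|}{\nu\varpi}
$$

for every positive nondecreasing weight $\varpi$. Apply this to (2.14) with $\varpi=1$, and to (2.19) with $\varpi=f$. By (2.8), (2.15) and (2.18),

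$$
\int|\sigma|\,dt\le C\int\left(\frac{\theta|\xi|}{1+t}+\theta^2|\psi|\right)dt+o(1)\le C\theta^2,
$$

$$
\int\frac{|\partial\sigma|}{f}\,dt\le CM\int\left(|\Pi|+\frac{|\xi|}{1+t}+|\psi|^2\right)dt+o(1)\le CM\theta .
$$

We have $\frac{d}{dt}|\psi|\ge-|\sigma|$ and $\frac{d}{dt}(\partial\psi/f)=\partial\sigma/f$. Including the interval $[\tau,t_0]$, we conclude that

$$
|\psi(s,x)|\le|\psi(t,x)|+C\theta^2\quad(s\le t),\qquad \left|\frac{\partial\psi(t,x)}{f(t)}-\partial\psi(\tau,x)\right|\le CM\theta . \tag{2.20}
$$

In particular $|\partial\psi|\le Cf$, because $M\theta\le1$.

*Step 4: the other derivatives.* Let $W=|\partial\xi|+|\partial\sigma|$ and $j=|\xi|/t+\nu|\Pi|+|\psi|$. Then $W(t_0)\le C$ and $\int j\,dt\le C$. The derivative of (2.12), together with (2.19) and $|\partial\Pi|\le W+Cf$, gives

$$
\dot W\le-\frac{W}{2t}+Cj\,(W+f)+C_M(1+t)\nu\epsilon f .
$$

Consequently,

$$
W(t)\le C\sqrt{t_0/t}+C\int_{t_0}^t\sqrt{s/t}\,\bigl[j+C_M(1+s)\nu\epsilon\bigr]f(s)\,ds .
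$$

The function $f$ is increasing and satisfies $(1+t-s)f(s)\le Cf(t)$ for $s\le t$. By (2.7) and (2.17),

$$
W\le C(1+t)f,\qquad \int\frac Wt\,dt\le Cf .
$$

The first bound controls $\partial k/\nu$ and $\partial q/\nu$. The second controls $\partial\phi=\partial\phi(t_0)+\int\partial\chi\,dt/t$.

The linear equations for $E$, $E^{-1}$ and $\psi_A$ have bounded propagators, by (2.13). Hence $|E|+|E^{-1}|\le C$. After differentiation, the second bound gives $|\partial E|+|\partial\psi_A|\le Cf$.

Finally, insert $|\partial K|\le C\nu f$ in (2.19). Its right side is then at most $(Cj+C_M\nu\epsilon)f$, so $|\partial\sigma|+|\partial\Pi|\le Cf$.

We have bounded $|v|$, $|E^{-1}|$ and $|\partial v|/f$ independently of $M$. The solution therefore exists up to $t_e$. We fix $M$ and absorb it into $C$.

### E. Completion of the proof

The funnels have spacelike sides, and the solutions on overlapping funnels agree by local uniqueness. Together with a thin development of the whole initial slice, their interiors form a globally hyperbolic development. This embeds in the maximal one [12].

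*Part (ii).* We have

$$
R^2G^{IJ}=\sum_A\left(E_A^i\frac{\partial_i\psi^I}{f}\right)\left(E_A^j\frac{\partial_j\psi^J}{f}\right).
$$

By (A2) and (2.20), its eigenvalues are bounded above and below. Define $Q(x_0)$ to be its value at $(t_e,x_0)$.

For $t\ge t_0$, (2.16) and (2.18) give

$$
\int_t^{t_e}\frac{|\xi|}{s}\,ds\le C\left(\theta+\sqrt{\tau/t}\right).
$$

This bounds the change of $E$ after time $t$, and hence that of $R^2G$. It also bounds the change of $w$, up to $O(\theta^2)$. For $t\le1$, (2.16) bounds $w$ itself by the same quantity. Since $V=\frac14+O(\theta^2)$, we obtain (2.5). For $t\le t_0$, (2.5) holds after enlarging $C$.

*Part (i).* Let $\mathcal C_t$ consist of those $x\in\Omega$ for which $|\psi(s,x)|<2\theta$ for all $s\le t$ and $|\psi(t,x)|\le\theta$. The first condition is open. By (2.20), such points satisfy $|\psi(s,x)|\le3\theta/2$ for all $s\le t$. So $\bigcup_t\mathcal C_t$ is closed, and hence compact.

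By (ii), the map $(t,\psi)$ is a submersion there. Its image is open and closed in $[\tau,T]\times B_\theta$. The image is nonempty, because the same argument shows that initially $\psi(\Omega)=B_{\theta_0}$. Ehresmann's theorem now gives a fibration, which is trivial since the base is contractible.

*Part (iii).* Take $x_0\in\mathcal C_{t'}$, and let $o(1)$ now include the limit $t_1\to\infty$. By (2.5), (2.16) and (2.18), the quantities $k$, $q$ and $F^{-1}$ are $o(1)$ at time $t'$. Also $\mu=1+o(1)$, and (2.14) gives $|\sigma(t')|\le C\theta^3+o(1)$.

The interval $[t',t]$ has fixed length. On it, (2.10) is an $o(1)$ perturbation of the system

$$
k=q=F^{-1}=0,\qquad \dot E=\dot\psi_A=0,\qquad \ddot\psi=(1-|\psi|^2)\psi ,
$$

whose solutions are global. As in §II C, continuous dependence and the differentiated equations give bounds on $v$, $E^{-1}$ and $\partial v/f$. These bounds depend on $\theta$, but not on the constant in (2.8). Lemma 1, with a larger constant and smaller $\epsilon_*$, therefore continues the funnel to time $t$.

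The limiting equation has the exact solution

$$
\psi_*(s)=\frac{e^s\psi_0}{1+e^{2s}|\psi_0|^2/8},\qquad \psi_0=\psi(t',x_0),
$$

where $s$ is the time elapsed since $t'$. Its data at $s=0$ differ from ours by $O(\theta^3)$.

Let $d$ be the difference between the two solutions of the limiting equation. While $|d|\le\theta e^s$, it satisfies $|\ddot d-d|\le C\theta^2e^{2s}|d|$. The integral of $\theta^2e^{2s}$ up to $s=\ln(2/\theta)$ is at most $2$. Hence $|d|\le C\theta^3e^s\le C\theta^2$, which is the first estimate in (2.6).

The second follows from (2.5) at time $t'$, since $h(t)=(1+o(1))h(t')$ and $R(t')/R(t)=(1+o(1))\,2/\theta$. ∎

## III. SIZE AND LIFETIME OF A DEFECT

We now set $\tau=m_{{\rm Pl},i}/\eta$, using the initial Planck mass at a point of the defect. By (2.20), a geodesic that meets a zero of $\psi$ at time $T$ lies in the core throughout. Along it, the width is $R(t)Q^{-1/2}$ and

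$$
\frac{\eta^2}{m_{\rm Pl}^2}=\frac{(p+1)(3p+1)}{2\pi t^2}, \tag{3.1}
$$

up to the relative error in (2.5). At any fixed time this error vanishes as $\tau\to0$ and then $\theta\to0$.

*Turnaround.* The time $t_*$ depends only on $\omega$. The maximal width is therefore of order

$$
m^{-1}\left(\eta/m_{{\rm Pl},i}\right)^{\omega+1/2}.
$$

The product formula for $I_\beta$ gives $\mu/t=\sum_l2/(t^2+j_{\beta,l}^2)$, where $j_{\beta,l}$ are the positive zeros of the Bessel function $J_\beta$. This decreases in $t$, so $0<\dot\mu<\mu/t$. Setting $\mu=p/t_*$ in (2.4) yields $4p^2<t_*^2<4p^2+p$. The limiting ratio at the turnaround thus satisfies

$$
\frac{(p+1)(3p+1)}{2\pi p(4p+1)}<\frac{\eta^2}{m_{\rm Pl}^2}<\frac{(p+1)(3p+1)}{8\pi p^2}. \tag{3.2}
$$

SYM associated the turnaround with the Einstein value $0.33$. In our regime, $\eta/m_{\rm Pl}$ at the turnaround always exceeds $\sqrt{3/8\pi}\simeq0.345$. For $\omega=1$ it lies between $0.45$ and $0.50$. As $\omega\to\infty$ it tends to $\sqrt{3/8\pi}$, which is the threshold $H=m/2$ of [4].

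*Lifetime.* For large $t$ we have $R\sim{\rm const}\cdot\tau^{-p}t^{5p/2}e^{-t}$. Restoring units,

$$
mT=p\ln\frac{\eta}{m_{{\rm Pl},i}}+\frac{5p}{2}\ln\ln\frac{\eta}{m_{{\rm Pl},i}}+O(1). \tag{3.3}
$$

By (3.1), the final value of $\eta/m_{\rm Pl}$ is of order $1/\ln(\eta/m_{{\rm Pl},i})$. A defect that starts far above the Planck scale thus ends far below it.

During the contraction, (2.6) places the surface $|\Psi|=\eta/2$ tracked in [5] at $|y|=8-2\sqrt{14}+O(\theta^2)$. The value $|\Psi|=\eta$ is reached at $|y|=4-2\sqrt2+O(\theta^2)$.

*Examples.* Take a flat initial metric, constant $F$ and $q$, $\Pi=0$, and a hedgehog field with profile $\psi(r)$. The constraints are solved by giving $k$ the tangential eigenvalue $k_\perp>0$ and the radial eigenvalue $(rk_\perp)'$, where

$$
k_\perp^2+qk_\perp=\frac{\omega q^2}{6}+\frac1{Fr^3}\int_0^r\left(V+\frac P2\right)\bar r^2\,d\bar r . \tag{3.4}
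$$

The choice $q=0$, $F=\tau^2/8\pi$ and $\psi=\tanh(r/\sqrt2)$ gives the initial data of SYM. Here $\tau k_\perp$ is a fixed smooth even function of $r$, so the family is admissible. So is any family of solutions of the constraints that obeys (A1) and is sufficiently $C^1$-close to it in those variables, whether symmetric or not.

Next take $q=2/\tau$ and $F=\tau^2/(2bn)$, with a smooth profile that equals $0$ for $r\le1$ and $1$ for $r\ge2$. This is a monopole of unit charge satisfying (A1) and (A3). For $r\le1$, (3.4) gives $k_\perp=p/\tau$, so the data there are exactly those of (2.2).

In that solution, light travels a total comoving distance $\int_\tau^\infty dt/a=\tau/(p-1)$. For $\tau<p-1$, the region $r<1-\tau/(p-1)$ therefore inflates forever with $\psi=0$. So it is not true that *every* inflating monopole shrinks, and (A2) cannot simply be dropped.

## IV. SUMMARY AND DISCUSSION

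We have proved that nondegenerate global defects with sufficiently large $\eta/m_{\rm Pl}$ inflate and then contract in BD theory, for the whole inflationary range $\omega>1/2$. Gravitational backreaction is included, and no symmetry is assumed. The initial shear, gradient energy and BD velocity affect the leading law for the width only through the time-independent matrix $Q$. The turnaround (3.2), the lifetime (3.3) and the profile (2.6) are the same for walls, strings and monopoles.

The result has three limits.

1. The threshold $\tau_1$ is not explicit, and it depends on $\omega$ and on the bounds for the data. We do not claim to cover the value $\eta/m_{{\rm Pl},i}=1$ simulated in [5].
2. We follow the core down to a fixed multiple of its flat-space width, but we do not prove the later relaxation reported in [5]. That requires control of the oscillating exterior. An exactly static end state is doubtful, since Dando and Gregory found that static monopoles coupled to a massless dilaton are generically singular [13].
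3. The analysis is classical. The coupling $\lambda$ has scaled out of (2.1), so the curvature can be kept sub-Planckian by taking $\lambda\ll\tau^4$. Quantum diffusion of the Higgs field is not treated.

## APPENDIX: FIELD EQUATIONS AND ENERGY ESTIMATE

We use Friedrich's frame formulation, in which the Weyl tensor is an unknown [14]. Combining ordinary differential equations at low order with an energy estimate at high order is a strategy familiar from work on cosmological singularities [15].

### 1. The hyperbolic system

Let $e_0=\partial_t$. In this subsection, subscripts $a,b,c,d$ are frame indices running from $0$ to $3$. For a scalar $\zeta$, write $\zeta_a=e_a\zeta$ and $\zeta_{ab}=\nabla_a\nabla_b\zeta$. The coefficients $\Gamma_{Abc}=g(\nabla_Ae_b,e_c)$ consist of $k$ and the spatial connection $\gamma$. We assign weights as follows.

| Weight | Variables |
|---|---|
| 0 | $E,\ E^{-1},\ \phi-2\ln t,\ \psi,\ \psi_a$ |
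| 1 | $\Gamma_{Abc},\ \phi_a,\ \psi_{ab}$ |
| 2 | $F^{-1},\ \phi_{ab}$, Weyl tensor |

The vector $u$ lists these variables, each divided by $\nu^{\rm weight}$. By (2.1), the Riemann tensor is a polynomial in them of weight at most $2$.

The frame obeys the equation in (2.10), and its inverse obeys the corresponding linear equation. The other lower-order variables obey

$$
\dot\Gamma_{Abc}=-k_{AD}\Gamma_{Dbc}+g\bigl({\rm Riem}(e_0,e_A)e_b,e_c\bigr),
$$

$$
\dot\zeta=\zeta_0,\qquad \dot\zeta_a=\zeta_{0a},\qquad \partial_tF^{-1}=-\phi_0F^{-1},
$$

where $\zeta=\phi$ or $\psi^I$.

Let $*$ denote a contraction with constant coefficients. Commuting covariant derivatives gives

$$
\begin{aligned}
\dot\zeta_{Ac}-e_A\zeta_{0c}&=\Gamma*\nabla^2\zeta+{\rm Riem}*\nabla\zeta,\\
\dot\zeta_{0c}-e_A\zeta_{Ac}&=\Gamma*\nabla^2\zeta+{\rm Riem}*\nabla\zeta-\nabla_c\Box\zeta .
\end{aligned}
$$

For each fixed $c$ this pair is symmetric hyperbolic. By (2.1), $\nabla_c\Box\zeta$ is a polynomial in the listed variables.

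The Bianchi identity gives Maxwell-type equations for the electric and magnetic parts of the Weyl tensor. Their principal parts are $\dot{\mathcal E}-{\rm curl}\,\mathcal B$ and $\dot{\mathcal B}+{\rm curl}\,\mathcal E$, with the symmetrized curl, and are symmetric hyperbolic. Their sources are $\Gamma*{\rm Weyl}$ and the Cotton tensor. After $\Box\phi$ is eliminated by (2.1), the only third derivative in the Cotton tensor is $\nabla_{[a}\nabla_{b]}\nabla_c\phi={\rm Riem}*\nabla\phi$. These sources are therefore polynomial too.

In every equation, the weight of each source monomial exceeds that of the evolved variable by at most one. Since $\nu\ge1$ and $|\dot\nu|/\nu\le1/t\le\nu$, we obtain

$$
\dot u=a^{-1}\mathsf B^AE^i_A\,\partial_iu+\nu\,\mathsf P(t,u). \tag{A.1}
$$

Here the $\mathsf B^A$ are constant symmetric matrices. The function $\mathsf P$ is a polynomial in $u$ whose coefficients are bounded functions of $t$.

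We next check that $u=\mathcal U(t,v)+\mathcal G$. By Koszul's formula $\gamma/\nu$ is a gradient term, and so is $\phi_A/\nu$. Also $F^{-1}/\nu^2=e^{-(\phi-2\ln t)}/(1+t)^2$. The Hessians are

$$
\zeta_{AB}=e_A\zeta_B-\gamma_{ABC}\zeta_C-k_{AB}\zeta_0,\qquad \zeta_{A0}=e_A\zeta_0-k_{AB}\zeta_B,\qquad \zeta_{00}=\zeta_{AA}-\Box\zeta .
$$

Finally, the Gauss and Codazzi equations express the Weyl tensor through $k*k$, the Ricci tensor (2.1), the spatial curvature and $Dk$. The last two are of the form $\nu^2\mathcal G$.

The same formulas, with (A1), bound each spatial derivative of $u$ at $t=\tau$ uniformly in $\tau$.

### 2. Proof of Lemma 1

Put $x=x_0+\rho(t)\tilde x$, so that the funnel becomes $|\tilde x|\le1$. Equation (A.1) becomes

$$
\dot u=\nu\epsilon\,\mathsf B^AE^i_A\,\tilde\partial_iu+\frac{\dot\rho}{\rho}\,\tilde x^i\tilde\partial_iu+\nu\,\mathsf P(t,u).
$$

Let $\hat u=u-u(t,x_0)$. By (2.8), $|\hat u|$ and $|\tilde\partial u|$ are at most $M\epsilon$.

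For $\ell\ge4$, let $\mathcal I$ be the $L^2$ norm of $\tilde\partial^\ell u$ on the unit ball. Then $\|\hat u\|_{H^\ell}\le C_\ell(\mathcal I+M\epsilon)$. We differentiate the equation $\ell$ times and pair it with $\tilde\partial^\ell u$. There are three contributions.

1. The dilation term gives exactly

$$
\frac{\dot\rho}{\rho}\left[\left(\ell-\frac32\right)\mathcal I^2+\frac12\oint|\tilde\partial^\ell u|^2\right].
$$

2. The hyperbolic term gives a boundary flux of at most $CM\nu\epsilon\oint|\tilde\partial^\ell u|^2$. For small $\epsilon_*$ this is absorbed by item 1. By Moser's commutator inequality [16], its interior part is at most $C_{\ell,M}\,\nu\epsilon\|\hat u\|_{H^\ell}\mathcal I$.

3. We expand $\mathsf P$ about $u(t,x_0)$. The linear part gives at most $C_M\nu\mathcal I^2$, where $C_M$ does not depend on $\ell$. By Moser's product inequality, the higher-order part gives at most $C_{\ell,M}\,\nu\epsilon\|\hat u\|_{H^\ell}\mathcal I$.

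Since $-\dot\rho/\rho\ge c\nu$ and $|\dot\epsilon|\le C\nu\epsilon$, the ratio $\mathcal J=\mathcal I/\epsilon$ satisfies

$$
\dot{\mathcal J}\le\nu\left[\left(C_M-c\left(\ell-\tfrac32\right)\right)\mathcal J+C_{\ell,M}\,\epsilon\,(\mathcal J+1)\right]. \tag{A.2}
$$

Choose first $\ell$ large and then $\epsilon_*$ small, so that $\dot{\mathcal J}\le\nu(1-\mathcal J)$. Initially $\mathcal J\le C_\ell\rho(\tau)^{\ell-1}\le1$, so $\mathcal J\le1$ throughout.

Sobolev embedding now gives $|\tilde\partial^2u|\le C_M\epsilon$, that is, $|\partial^2u|\le C_Mf/\rho$. The identities $f/(a\nu)=\epsilon^2$ and $1/(a\nu\rho)=\epsilon$ then give (2.9).

It remains to continue the solution. Inequality (A.2) holds for every larger $\ell$ with no further smallness assumption, and it is linear in $\mathcal J$. All derivatives therefore stay bounded on finite time intervals. Since $E^{-1}$ and $F^{-1}$ are also bounded, the solution induces smooth data on the final closed ball, and these data satisfy the constraints.

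Extend them smoothly beyond the ball, and solve the reduced Einstein-frame equations in wave gauge for a short time. The result solves the full equations in the domain of dependence of the ball [12]. The side of the funnel moves inward at coordinate speed

$$
-\dot\rho\ge c\nu\rho=\frac{c}{a\epsilon},
$$

whereas the coordinate speed of light is at most $CM/a$. So the side is spacelike, and the continued funnel lies in that domain of dependence. In Gaussian coordinates the two pieces join smoothly, because the equations determine all time derivatives from the data. ∎

## REFERENCES

[1] M. Barriola and A. Vilenkin, Phys. Rev. Lett. **63**, 341 (1989).

[2] E. I. Guendelman and A. Rabinowitz, Phys. Rev. D **44**, 3152 (1991); A. Linde, Phys. Lett. B **327**, 208 (1994); A. Vilenkin, Phys. Rev. Lett. **72**, 3137 (1994).

[3] N. Sakai, H. Shinkai, T. Tachizawa and K. Maeda, Phys. Rev. D **53**, 655 (1996); N. Sakai, gr-qc/0307092.

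[4] R. Basu and A. Vilenkin, gr-qc/9402040.

[5] N. Sakai, J. Yokoyama and K. Maeda, Phys. Rev. D **59**, 103504 (1999), gr-qc/9811024.

[6] A. Marunović and T. Prokopec, arXiv:1508.05010.

[7] A. D. Dolgov, S. I. Godunov and A. S. Rudenko, arXiv:1711.04704.

[8] J. M. Heinzle and A. D. Rendall, gr-qc/0506134; H. Ringström, Commun. Math. Phys. **290**, 155 (2009).

[9] D. S. Salopek and J. R. Bond, Phys. Rev. D **42**, 3936 (1990); D. Wands, K. A. Malik, D. H. Lyth and A. R. Liddle, astro-ph/0003278.

[10] C. Mathiazhagan and V. B. Johri, Class. Quantum Grav. **1**, L29 (1984); D. La and P. J. Steinhardt, Phys. Rev. Lett. **62**, 376 (1989).

[11] R. M. Wald, Phys. Rev. D **28**, 2118 (1983); Y. Kitada and K. Maeda, Phys. Rev. D **45**, 1416 (1992). For homogeneous BD models, including the no-hair results of Guzmán, see A. A. Coley, astro-ph/9910395.

[12] Y. Choquet-Bruhat and R. Geroch, Commun. Math. Phys. **14**, 329 (1969); Y. Choquet-Bruhat, *General Relativity and the Einstein Equations* (Oxford University Press, 2009).

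[13] O. Dando and R. Gregory, gr-qc/9709029.

[14] H. Friedrich, Class. Quantum Grav. **13**, 1451 (1996); A. Alho, F. C. Mena and J. A. Valiente Kroon, arXiv:1006.3778.

[15] G. Fournodavlos, I. Rodnianski and J. Speck, J. Amer. Math. Soc. **36**, 827 (2023).

[16] M. E. Taylor, *Partial Differential Equations III* (Springer, 1996), Chap. 13, §3.
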